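\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{known}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\DMO}{\mathsf{DMO}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Gradient continuity for $p$-Laplacian obstacle problems]
{A short proof of gradient continuity for $p$-Laplacian obstacle problems with Dini mean oscillation data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lee and Ok proved that solutions of obstacle problems of $p$-Laplace type have a continuous gradient when the coefficients, the source and the obstacle satisfy Dini mean oscillation conditions. We give a short proof for all $1<p<\infty$, under slightly weaker hypotheses. It consists of one energy comparison and one linear recursion. The only regularity theorem it uses is the classical excess decay of $p$-harmonic functions. A short supplement shows that it suffices for the obstacle to be $C^1$ and for the coefficients and the source to have Dini mean oscillation in $L^2$.
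\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be open, $n\ge2$, $1<p<\infty$ and $p'=p/(p-1)$. Let $\mathcal M$ be the set of symmetric $n\times n$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$, and put
\[
a_M(\xi)=\langle M\xi,\xi\rangle^{\frac{p-2}{2}}M\xi\qquad(M\in\mathcal M,\ \xi\in\R^n).
\]
The data are a measurable map $A:\Omega\to\mathcal M$, a vector field $F$ and an obstacle $\psi\in W^{1,p}(\Omega)$. We write $\Psi=|D\psi|^{p-2}D\psi$. Throughout, $u\in W^{1,p}(\Omega)$ satisfies $u\ge\psi$ a.e.\ and
\begin{equation}\label{VI}
\int_\Omega\big(a_{A(x)}(Du)-F\big)\cdot D(\varphi-u)\,dx\ge0
\end{equation}
for all $\varphi\in W^{1,p}(\Omega)$ such that $\varphi\ge\psi$ a.e.\ and $\varphi-u$ has compact support in $\Omega$.

Write $(g)_B=\fint_B g$. For $s\ge1$ and $0<\gamma\le1$, we say that $g\in L^s_{\rm loc}(\Omega)$ belongs to $\DMO_s^\gamma$ if, for every compact $K\subset\Omega$,
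\[
\int_0\omega_{g,s}(r)^\gamma\,\frac{dr}{r}<\infty,
\qquad\text{where}\quad
\omega_{g,s}(r)=\sup_{x\in K}\Big(\fint_{B_r(x)}|g-(g)_{B_r(x)}|^s\Big)^{1/s}.
\]
We omit $\gamma$ when $\gamma=1$. Such functions are continuous (Section~\ref{sec:averages}), so \eqref{VI} makes sense in all the statements below.

\subsection*{Known results}
For linear equations without obstacle, Dong and Kim \cite{DK} proved that $Du$ is continuous if $A,F\in\DMO_1$; see also Li \cite{Li}. For $p$-Laplace type equations without obstacle, Kuusi and Mingione \cite{KM} treated Dini continuous coefficients. H\"ast\"o, Lee and Ok \cite{HLO} treated coefficients in $\DMO_s$ with $s>2$, and Xu and Zhao \cite{XZ} treated coefficients in $\DMO_2^{\min\{1,2/p\}}$. For $A=I$, pointwise gradient bounds in terms of the mean oscillation of $F$ are in \cite{BCDKS}. For obstacle problems, Ok \cite{Ok} proved gradient continuity under Dini conditions on the moduli of continuity of the data. The best result for \eqref{VI} that we know is the following. (It is stated in \cite{LO} with suprema over all of $\Omega$.)

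\begin{known}[Lee and Ok {\cite[Theorem 1.1]{LO}}]
Let $\kappa>0$ and $A\in\DMO_{2+\kappa}$. Let $F,\Psi\in\DMO_{2+\kappa}$ if $p\le2$, and $F,\Psi\in\DMO_{p'}^{p'/2}$ if $p>2$. Then $Du$ is continuous in $\Omega$.
\end{known}

The proof in \cite{LO} is the only one we know. Besides the decay estimate for the homogeneous equation with constant coefficients, it uses a reverse H\"older inequality, interior Calder\'on--Zygmund estimates for obstacle problems, and global Calder\'on--Zygmund estimates for Dirichlet problems. It solves two auxiliary problems on each ball and needs a separate comparison estimate in the nondegenerate regime. It then runs two exit-time arguments, one for the boundedness of $Du$ and one for its continuity.

\subsection*{What is new}
Our main contribution is a short proof of the following theorem. By H\"older's inequality it contains the theorem of Lee and Ok, and it allows $\kappa=0$.

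\begin{theorem}\label{thm:main}
Let $q=\min\{2,p'\}$. If $A\in\DMO_2$ and $F,\Psi\in\DMO_q^{q/2}$, then $Du$ is continuous in $\Omega$.
\end{theorem}

The proof needs no higher integrability, no Calder\'on--Zygmund theory, no comparison principle, no distinction between degenerate and nondegenerate balls, and no exit times. The only regularity theorem we quote is the excess decay of $p$-harmonic functions, which involves no coefficients, source or obstacle. Some such input is unavoidable, since the theorem includes the $C^1$ regularity of $p$-harmonic functions.

The simplification comes from three choices.
\begin{enumerate}
\item We follow the $L^2$ oscillation of $U=|Du|^{(p-2)/2}Du$ and return to $Du$ only in the last line. Passing to $Du$ at each scale loses a power of the oscillation of the data when $p>2$, and the case analysis in \cite{LO} serves to recover it.
\item The main error term is the $L^2$ norm of $\mu U$, where $\mu$ is the pointwise oscillation of the data. Instead of using H\"older's inequality, we write $U=(U-(U)_B)+(U)_B$. The first part is absorbed because $\mu$ is uniformly small. The second part sees only the $L^2$ mean of $\mu$.
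\item The obstacle is handled by truncating the comparison function.
\end{enumerate}
The general scheme is Campanato's. The excess of $U$ is a standard tool for the $p$-Laplacian \cite{AF,DSV,BCDKS}, and splittings like the one above are familiar from the linear theory; see for example \cite{Ac}.

The proof of Theorem~\ref{thm:main} is complete at the end of Section~\ref{sec:proof}. Section~\ref{sec:extra} is a supplement, in which the same estimates and a short additional argument give a stronger statement.

\begin{theorem}\label{thm:extra}
If $A,F\in\DMO_2$ and $\psi\in C^1(\Omega)$, then $Du$ is continuous in $\Omega$.
\end{theorem}

This removes the exponent $p'/2$, an improvement anticipated in \cite[Section~1]{LO}. It also removes every Dini condition on the obstacle, as is classical for the Laplacian \cite{Ca}. One cannot replace $C^1$ by Lipschitz, since $u=\psi=-|x_1|$ solves \eqref{VI} in the unit ball with $A=I$ and $F=0$. For Lipschitz obstacles and autonomous integrands, see \cite{GGT}.

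\section{Standard facts}

In this section $c,C>0$ and the constants in $\approx$ depend only on $n,p,\Lambda$. Subscripts indicate further dependence. We write $\theta B$ for the ball concentric with $B$ whose radius is $\theta$ times that of $B$.

\subsection{Averages}\label{sec:averages}
Put $\|g\|_B=(\fint_B|g|^2)^{1/2}$ and $E(g;B)=\|g-(g)_B\|_B$. Then $E(\cdot\,;B)$ is a seminorm, $E(g;B)\le\|g\|_B$, and
\begin{equation}\label{double}
2E(g;B)^2=\fint_B\fint_B|g(x)-g(y)|^2\,dx\,dy .
\end{equation}

The averages $(g)_{B_r(x)}$ are continuous in $x$. By Lebesgue's theorem, $g$ therefore has a continuous representative if, on each compact $K\subset\Omega$, its averages converge uniformly along some sequence of radii tending to $0$.

Let $g\in\DMO_s^\gamma$. For $r\le t\le2r$ we have $\omega_{g,s}(r)\le2^{n+1}\omega_{g,s}(t)$, so $\omega_{g,s}(r)^\gamma\le C\int_r^{2r}\omega_{g,s}(t)^\gamma\,dt/t$. Hence
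\begin{equation}\label{dinisum}
\sum_{j\ge0}\omega_{g,s}(\theta^jR)^\gamma<\infty\qquad\text{for $0<\theta\le\tfrac12$ and all small $R$}.
\end{equation}
Since $\gamma\le1$ and $|(g)_{B_{r/2}(x)}-(g)_{B_r(x)}|\le2^n\omega_{g,s}(r)$, the averages over the radii $2^{-j}R$ converge uniformly on $K$. Thus $g$ is continuous. This observation goes back to Spanne \cite{Sp}.

\subsection{Pointwise inequalities}
Let $V(\xi)=|\xi|^{(p-2)/2}\xi$. This is a homeomorphism of $\R^n$, and $|V(\xi)|^2=|\xi|^p$. For $M,M'\in\mathcal M$, $\xi,\eta\in\R^n$ and $\ell=|\xi-\eta|$,
\begin{gather}
(a_M(\xi)-a_M(\eta))\cdot(\xi-\eta)\approx|V(\xi)-V(\eta)|^2\approx(|\xi|+\ell)^{p-2}\ell^2,\label{mono}\\
|a_M(\xi)-a_M(\eta)|\approx(|\xi|+\ell)^{p-2}\ell,\qquad
|a_M(\xi)-a_{M'}(\xi)|\le C|M-M'|\,|\xi|^{p-1}.\label{lip}
\end{gather}
The equivalences are the usual ones when $M=I$; see \cite[Lemma 3]{DE}. They follow for all $M$ from $a_M(\xi)=Ta_I(T\xi)$, where $T=M^{1/2}$. The last inequality is the mean value theorem on the convex set $\mathcal M$.

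The field $a_M$ is the gradient of $f_M(\xi)=\frac1p\langle M\xi,\xi\rangle^{p/2}$. Integrating \eqref{mono} along the segment from $\xi$ to $\eta$ gives
\begin{equation}\label{convex}
f_M(\eta)-f_M(\xi)+a_M(\xi)\cdot(\xi-\eta)
\ge c\int_0^1(|\xi|+t\ell)^{p-2}\,t\ell^2\,dt
\ge c\,|V(\xi)-V(\eta)|^2 .
\end{equation}

We also need two forms of Young's inequality. Recall that $q=\min\{2,p'\}$.

\begin{lemma}\label{lem:young}
For $\tau>0$, $0\le t\le1$ and $\xi,\eta\in\R^n$,
\begin{align}
t\,|\xi|^{p-1}|\xi-\eta|&\le\tau|V(\xi)-V(\eta)|^2+C_\tau\,t^2|\xi|^p,\label{young1}\\
t\,|\xi-\eta|&\le\tau|V(\xi)-V(\eta)|^2+C_\tau\,t^q(1+|\xi|^p).\label{young2}
\end{align}
\end{lemma}

\begin{proof}
By continuity we may assume $\xi\ne0$. Put $\ell=|\xi-\eta|$ and $\delta=|V(\xi)-V(\eta)|$. By \eqref{mono}, we have $|\xi|^{p-2}\ell^2\le C\delta^2$ if $\ell\le|\xi|$, and $\ell^p\le C\delta^2$ if $\ell\ge|\xi|$. If $p\ge2$, both bounds always hold. By Young's inequality they imply, respectively,
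\[
b\ell\le\tau\delta^2+C_\tau b^2|\xi|^{2-p}
\qquad\text{and}\qquad
b\ell\le\tau\delta^2+C_\tau b^{p'}\qquad(b\ge0).
\]
If $p\ge2$, use the first with $b=t|\xi|^{p-1}$ and the second with $b=t$. If $p<2$, use whichever is available, for both values of $b$, and note that $t^{p'}\le t^2$ and $|\xi|^{2-p}\le1+|\xi|^p$.
\end{proof}

\subsection{$p$-harmonic functions}
We use the following classical estimate, which has its roots in \cite{Uh,AF}. For all $1<p<\infty$ it is contained in \cite[Theorem 6.4]{DSV}; see also \cite[Section 2.1]{BCDKS}. \emph{There are $\alpha,C>0$, depending only on $n$ and $p$, such that every weak solution $h\in W^{1,p}(B)$ of $\operatorname{div}(|Dh|^{p-2}Dh)=0$ in a ball $B$ satisfies}
\begin{equation}\label{pharm}
E(V(Dh);\theta B)\le C\theta^\alpha E(V(Dh);B)\qquad(0<\theta\le\tfrac12).
\end{equation}

\begin{lemma}\label{lem:decay}
Let $M\in\mathcal M$, and let $v\in W^{1,p}(B)$ minimize $\int_Bf_M(Dv)$ among functions with the same boundary values. Then, with $C_0=C_0(n,p,\Lambda)$,
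\[
E(V(Dv);\theta B)\le C_0\theta^\alpha E(V(Dv);B)\qquad(0<\theta\le\tfrac1{2\Lambda}).
\]
\end{lemma}

\begin{proof}
We may assume $B=B_r(0)$. Let $T=M^{1/2}$ and $h(y)=v(Ty)$. Then $Dh(y)=TDv(Ty)$, so $h$ is $p$-harmonic in $T^{-1}B$. By \eqref{mono}, $|V(T\xi)-V(T\eta)|\approx|V(\xi)-V(\eta)|$. Also $B_{\rho/\sqrt\Lambda}\subset T^{-1}B_\rho\subset B_{\sqrt\Lambda\rho}$ for every $\rho$. Hence \eqref{double} and \eqref{pharm} give
\[
E(V(Dv);B_{\theta r})\le CE(V(Dh);B_{\sqrt\Lambda\theta r})
\le C\theta^\alpha E(V(Dh);B_{r/\sqrt\Lambda})
\le C\theta^\alpha E(V(Dv);B_r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Section~\ref{sec:averages}, the functions $A$, $F$ and $\Psi$ are continuous, and hence so is $D\psi$. Fix a compact set $K\subset\Omega$ and a compact neighbourhood $K'\subset\Omega$ of $K$. Constants may now also depend on $\sup_{K'}|D\psi|$. They never depend on the centre or the radius of a ball.

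Put $U=V(Du)\in L^2(\Omega)$. Consider a ball $B=B_r(x)\subset K'$ with $x\in K$, and denote averages over $B$ by a bar. Define
\[
\mu=|A-\bar A|+|F-\bar F|^{q/2}+|\Psi-\bar\Psi|^{q/2},\qquad
\sigma(r)=\sup_{x\in K}\,\sup_B\mu,\qquad
\omega(r)=\sup_{x\in K}\|\mu\|_B .
\]
By uniform continuity, $\sigma(r)\to0$ as $r\to0$. We only consider radii so small that $\sigma(r)\le1$.

\subsection*{Step 1: comparison}
Write $a=a_{\bar A}$ and $f=f_{\bar A}$. Let $v$ minimize $\int_Bf(Dv)$ in $u+W_0^{1,p}(B)$, and set
\[
w=\max\{v,\psi\},\qquad S=B\cap\{v<\psi\},\qquad
d=|V(Du)-V(Dw)|+|V(Dw)-V(Dv)|.
\]
Since $0\le w-v\le(u-v)_+$, both $w-v$ and $u-w$ lie in $W_0^{1,p}(B)$. In particular, their gradients have integral zero.

Apply \eqref{convex} to $(\xi,\eta)=(Du,Dw)$ and to $(\xi,\eta)=(Dw,Dv)$, add, and integrate. The terms $f(Dw)$ cancel, and $\int_Bf(Dv)\le\int_Bf(Du)$. Therefore
\[
c\int_Bd^2\le\int_Ba(Du)\cdot(Du-Dw)+\int_Ba(Dw)\cdot(Dw-Dv).
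\]
The function $w$, extended by $u$ outside $B$, is admissible in \eqref{VI}. So the first integral on the right is at most
\[
\int_B\big(a(Du)-a_A(Du)+F-\bar F\big)\cdot(Du-Dw).
\]
Choose $\zeta\in\R^n$ with $a_I(\zeta)=\bar\Psi$. We have $Dw=D\psi$ a.e.\ on $S$ and $Dw=Dv$ a.e.\ on $B\setminus S$. So the second integral equals
\[
\int_B\big(a(Dw)-a(\zeta)\big)\cdot(Dw-Dv)=\int_S\big(a(D\psi)-a(\zeta)\big)\cdot(Dw-Dv).
\]
By \eqref{lip}, $|a(D\psi)-a(\zeta)|\approx|a_I(D\psi)-a_I(\zeta)|=|\Psi-\bar\Psi|$, and
\begin{equation}\label{energy}
\int_Bd^2\le C\int_B\big(|A-\bar A|\,|Du|^{p-1}+|F-\bar F|\big)|Du-Dw|
+C\int_S|\Psi-\bar\Psi|\,|Dw-Dv| .
\end{equation}
Apply \eqref{young1} to the $A$-term and \eqref{young2} to the $F$-term, both with $\xi=Du$. Apply \eqref{young2} to the $\Psi$-term with $\xi=Dw=D\psi$, which is bounded on $S$. For small $\tau$ the multiples of $\tau\int_Bd^2$ are absorbed on the left, and we get $\|d\|_B\le C\|\mu\,(1+|U|)\|_B$. Since $|U|\le|U-\bar U|+|\bar U|$, it follows that
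\begin{equation}\label{comparison}
\|d\|_B\le C\sigma(r)E(U;B)+C\omega(r)(1+|\bar U|).
\end{equation}

\subsection*{Step 2: a linear recursion}
Fix $\theta=\theta(n,p,\Lambda)\le1/(2\Lambda)$ with $C_0\theta^\alpha\le\frac14$, and put $N=\theta^{-n/2}$. Since $|U-V(Dv)|\le d$, Lemma~\ref{lem:decay} gives
\begin{equation}\label{onestep}
E(U;\theta B)\le\tfrac14E(V(Dv);B)+N\|d\|_B\le\tfrac14E(U;B)+(N+1)\|d\|_B .
\end{equation}
Insert \eqref{comparison}, and fix a small $R$ such that $(N+1)C\sigma(r)\le\frac14$ for all $r\le R$. For $x\in K$ and $j\ge0$ put
\[
r_j=\theta^jR,\qquad\omega_j=\omega(r_j),\qquad z_j=(U)_{B_{r_j}(x)},\qquad E_j=E(U;B_{r_j}(x)).
\]
We obtain
\begin{equation}\label{recursion}
E_{j+1}\le\tfrac12E_j+C\omega_j(1+|z_j|),\qquad|z_{j+1}-z_j|\le NE_j,
\end{equation}
where the second inequality is Cauchy--Schwarz.

\subsection*{Step 3: summation}
Put $L_j=1+|z_j|+4NE_j$. By \eqref{recursion},
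\begin{equation}\label{growth}
L_{j+1}\le(1+C\omega_j)(1+|z_j|)+3NE_j\le(1+C\omega_j)L_j .
\end{equation}
We have $\omega\le\omega_{A,2}+\omega_{F,q}^{q/2}+\omega_{\Psi,q}^{q/2}$, so $\sum_j\omega_j<\infty$ by \eqref{dinisum}. Also $L_0$ is bounded on $K$, because $U\in L^2(\Omega)$. Hence $L_j\le L$ for a number $L$ independent of $j$ and of $x\in K$.

Now \eqref{recursion} gives $E_j\le e_j$, where $e_0=L$ and $e_{j+1}=\frac12e_j+CL\omega_j$. The numbers $e_j$ do not depend on $x$, and
\[
\sum_je_j=2L+2CL\sum_j\omega_j<\infty .
\]
Since $|z_{j+1}-z_j|\le Ne_j$, the averages $z_j$ converge uniformly on $K$. Thus $U$ is continuous in $\Omega$, and so is $Du=V^{-1}(U)$. \qed

\medskip
The same proof covers the equation without obstacle: take $w=v$ and omit $\Psi$.

\section{Supplement: proof of Theorem \ref{thm:extra}}\label{sec:extra}

We keep the notation of Section~\ref{sec:proof}. The estimates \eqref{energy}--\eqref{growth} used only the continuity of $A$, $F$ and $D\psi$, so they still hold. We still have $\omega_j\le\sigma(r_j)\to0$, but $\sum_j\omega_j$ may diverge. On the other hand, $\beta_j=\omega_{A,2}(r_j)+\omega_{F,2}(r_j)$ is summable by \eqref{dinisum}.

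We show that $\beta_j$ can replace $\omega_j$ unless $z_j$ is close to the set
\[
\Sigma=\{0,\,V(D\psi(x))\}.
\]
For $0<\eps\le1$, call an index $j$ \emph{$\eps$-good} (at $x$) if $\dist(z_j,\Sigma)\ge\eps$.

\begin{lemma}\label{lem:good}
There are $j_\eps$ and $C_\eps$, independent of $x\in K$, such that
\begin{equation}\label{good}
E_{j+1}\le\tfrac12E_j+C_\eps\beta_j|z_j|\qquad\text{for every $\eps$-good $j\ge j_\eps$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $B=B_{r_j}(x)$ and $\sigma=\sigma(r_j)$. For large $j$, uniformly in $x\in K$, we have $|V(D\psi)-V(D\psi(x))|\le\eps/2$ on $B$. We apply Lemma~\ref{lem:young} to \eqref{energy} again, and list the errors that remain after absorbing the multiples of $\tau d^2$. The $A$-term leaves $C|A-\bar A|^2|U|^2$, as before.
\begin{itemize}
\item Where $|U|\ge\eps/2$, we have $1\le C_\eps|Du|^{p-1}$. So \eqref{young1}, with $\tau$ depending on $\eps$, applies to the $F$-term and leaves $C_\eps|F-\bar F|^2|U|^2$.
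\item Where $|U|<\eps/2$, we have $|U-z_j|\ge\eps/2$. So by \eqref{young2} the $F$-term leaves at most $C\sigma^2\le C_\eps\sigma^2|U-z_j|^2$.
\item On $S$ we have $Dw=D\psi$, hence $\eps/2\le|V(Dw)-z_j|\le d+|U-z_j|$. So by \eqref{young2} the $\Psi$-term leaves at most $C\sigma^2\le C_\eps\sigma^2(d+|U-z_j|)^2$.
\end{itemize}
Using $|A-\bar A|+|F-\bar F|\le\sigma$ and $|U|\le|U-z_j|+|z_j|$, we conclude that
\[
\|d\|_B\le C_\eps\beta_j|z_j|+C_\eps\sigma\,(\|d\|_B+E_j).
\]
Since $\sigma(r_j)\to0$, for large $j$ we can absorb $\|d\|_B$, and \eqref{onestep} gives \eqref{good}.
\end{proof}

\subsection*{The averages are bounded}
Take $\eps=1$ and $j\ge j_1$. If $j$ is $1$-good, then \eqref{good} gives $L_{j+1}\le(1+C\beta_j)L_j$, as in \eqref{growth}. Otherwise $|z_j|\le C$, and the first inequality in \eqref{growth} gives
\[
L_{j+1}\le C'+\tfrac34L_j\le\max\{L_j,4C'\}
\]
for a constant $C'$. In both cases $\max\{L_j,4C'\}$ grows by at most the factor $1+C\beta_j$. The first $j_1$ steps are controlled by \eqref{growth}. Hence again $L_j\le L$ for all $j$ and all $x\in K$. Since $\omega_j\to0$, \eqref{recursion} now shows that $E_j\to0$ uniformly on $K$.

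\subsection*{The averages converge uniformly}
We use a variant of the exit-time arguments of \cite{KM,LO}. Fix $\eps\in(0,1]$. Suppose that $j_\eps\le i<m$ and that all indices strictly between $i$ and $m$ are $\eps$-good. Summing \eqref{good} over these indices gives
\[
|z_m-z_i|\le N\sum_{j=i}^{m-1}E_j\le N\Big(E_i+2E_{i+1}+2C_\eps L\sum_{j>i}\beta_j\Big).
\]
The right side tends to $0$ as $i\to\infty$, uniformly on $K$. So there is $k\ge j_\eps$, independent of $x$, such that
\begin{equation}\label{short}
|z_m-z_i|<\eps\quad\text{whenever $k\le i<m$ and all $j$ with $i<j<m$ are $\eps$-good}.
\end{equation}

Fix $x\in K$. The set $\Sigma$ has at most two points, so it misses one of the three disjoint shells
\[
\{z\in\R^n:\rho-\eps<|z-z_k|<\rho+2\eps\},\qquad\rho\in\{\eps,4\eps,7\eps\}.
\]
For this $\rho$, every $j$ with $\rho\le|z_j-z_k|\le\rho+\eps$ is $\eps$-good. Suppose that $|z_m-z_k|>\rho+\eps$ for some $m>k$. Take the first such $m$, and the last $i\in[k,m)$ with $|z_i-z_k|<\rho$. All indices strictly between $i$ and $m$ are $\eps$-good, yet $|z_m-z_i|>\eps$. This contradicts \eqref{short}.

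Hence $|z_m-z_k|\le8\eps$ for all $m\ge k$ and all $x\in K$. The averages of $U$ therefore converge uniformly on $K$, and $Du=V^{-1}(U)$ is continuous in $\Omega$. \qed

\end{document}
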